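# Remote synchronization at any distance in extended starlike networks of self-oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonidentical Stuart–Landau oscillators on an extended star, that is, a hub with several chains attached to it. Kuptsov and Kuptsova found numerically that the far ends of the chains can synchronize through three or five nodes that are not synchronized with them. We prove that this effect has unlimited range. One coupling strength and one set of parameter tolerances serve all stars, whatever the number and the lengths of the rays. The far ends of rays whose lengths have equal parity lock to each other and to no other node. Their admissible frequency mismatch is of order $\epsilon^2$ in the coupling strength, with an explicit, asymptotically sharp constant that does not depend on the distance. A direct interaction between the ends of two rays of length $L$ cannot appear before order $\epsilon^{2L}$. We also construct, for every star with rays of length at least three, a regime in which the far ends are the only synchronized nodes and which tolerates mismatches of order $\epsilon^4$. For each star both regimes persist in the weakly nonlinear van der Pol network.

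*Keywords:* networks, remote synchronization, clusters, combination tones

## 1. Introduction

Many networks are organized around a few highly connected nodes, and the star is the simplest model of the neighborhood of such a node. When a star is populated with self-oscillators, it shows the usual forms of phase locking [1] and also a less obvious one. Two nodes can lock although the node connecting them keeps a different frequency. This is known as remote synchronization.

Bergner et al. [2] describe the effect for stars with one node per ray, and Gambuzza et al. [3] detect it in complex networks. Vlasov and Bifone [4] obtain it for phase oscillators with a phase lag. Kumar and Rosenblum [5] derive the locking threshold for a chain of three Stuart–Landau oscillators. Von der Gracht et al. [6] treat the three-node chain rigorously by high-order phase reduction. Qin et al. [7] analyze several mediators connected in parallel. In these analytical works the synchronized nodes are two links apart. Nicosia et al. [8] and Zhang et al. [9] obtain synchrony of more distant nodes from a symmetry of the network, and Torres-Hugas et al. [10] relate remote patterns of phase oscillators to constraints along cycles.

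Kuptsov and Kuptsova [11] consider extended stars of nonidentical van der Pol oscillators and the corresponding amplitude equations. In simulations with three or four rays of length two or three, they observe long-range remote synchronization of the far ends. It occurs both alone and together with clusters of inner nodes. They leave rigorous conditions as an open problem.

It is not evident that the effect survives for long rays. Each link traversed by a signal costs a factor of the coupling strength $\epsilon$. Hence the direct mechanism of Refs. [2, 5, 6] couples the ends of two rays of length $L$ at order $\epsilon^{2L}$ at best.

In this paper we show that this decay can be avoided. In Theorem 1 the inner nodes alternate between two frequencies and carry two phases away from the hub. Each far end locks to their combination tone, whose frequency is shared by no inner node. All tolerances are independent of the size of the star. In Theorem 2 no two nodes other than the far ends are synchronized, and the tolerance is of order $\epsilon^4$ however long the rays are. To our knowledge, no earlier result gives a distance-independent locking range for remote synchronization in this sense.

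Several ingredients are borrowed. The phase reduction follows the parametrization method of Ref. [6]; second-order phase equations for these oscillators are derived by Gengel et al. [12]. Locking of a combination of three phases is the triplet synchrony of Kralemann et al. [13]. That a non-odd coupling function lets a pacemaker entrain a long lattice goes back to Kopell and Ermentrout [14] and Sakaguchi et al. [15]; see also Kori [16]. Transmission of a reference frequency as the mixing product of two tones is used in radio engineering [17].

## 2. The model and locking criteria

A star consists of a hub and $R\ge2$ rays of lengths $L_1,\dots,L_R\ge2$. Let $\ell_n$ be the distance from node $n$ to the hub. The last node of a ray is its *far end*. All other nodes, including the hub, are *inner*. Put $b_{nj}=1/\deg n$ if $n$ and $j$ are adjacent, and $b_{nj}=0$ otherwise. The network of Ref. [11] is

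$$
\ddot X_n-(\mu_n-X_n^2)\dot X_n+\omega_n^2X_n=\sum_jb_{nj}\big[\epsilon_x(X_j-X_n)+\epsilon_y(\dot X_j-\dot X_n)\big].\tag{1}
$$

Its amplitude equations with carrier frequency $\omega$ are

$$
\dot A_n=(m_n+iw_n)A_n-|A_n|^2A_n+\epsilon e^{-i\gamma}\sum_jb_{nj}A_j,\tag{2}
$$

$$
m_n=\mu_n-\epsilon_y,\qquad w_n=\frac{\omega_n^2-\omega^2+\epsilon_x}{\omega},\qquad \epsilon e^{-i\gamma}=\epsilon_y-\frac{i\epsilon_x}{\omega}.\tag{3}
$$

In Ref. [11] the carrier is the natural frequency of the hub. This is no restriction, because a common shift of the $w_n$ is removed by a rotating frame. The range $0\le\gamma<\pi/2$ covers all couplings with $\epsilon_y>0$ and $\epsilon_x\ge0$. We work with Eq. (2) and return to Eq. (1) in Section 6.

Let $\phi_n=\arg A_n$ and let $Q_{nj}=|\langle e^{i(\phi_n-\phi_j)}\rangle_t|$ be the Kuramoto order parameter, as in Ref. [2]. Bounds on $Q_{nj}$ are meant for all sufficiently long averaging times. Two nodes are *synchronized* if $\phi_n-\phi_j$ is bounded and $Q_{nj}>0.99$, the threshold used in Ref. [11]. They are *not synchronized* if $|\phi_n-\phi_j|$ grows linearly.

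While all $|A_n|$ stay near $\sqrt{m_n}$, Eq. (2) gives $\dot\phi_n=w_n+O(\epsilon)$. Put $\theta=\phi_n-\phi_j$ and $\nu=w_n-w_j$. Averaging the identity $\nu e^{i\theta}=(\nu-\dot\theta)e^{i\theta}-i\,de^{i\theta}/dt$ gives

$$
Q_{nj}=O(\epsilon/|\nu|).\tag{4}
$$

Thus nodes whose frequencies differ by a quantity of order one are not synchronized, and their order parameter is small.

## 3. Phase equations

Fix *base frequencies* $w_n^0$ that differ at adjacent nodes. A harmonic $e^{ik\cdot\psi}$ with integer vector $k$ is *resonant* if $k\cdot w^0=0$. Write

$$
c_{nj}=e^{-i\gamma}b_{nj}\sqrt{m_j/m_n},\qquad E_{nj}=e^{i(\psi_j-\psi_n)}.
$$

We call a factor $c_{nj}E_{nj}$, or its conjugate, a *link* $j\to n$ with *head* $n$. We use the norms

$$
|y|=\max_n|y_n|,\qquad \|y\|=\max_n4^{-\ell_n}|y_n|.
$$

**Lemma 1.** *Let $J\ge2$, and let $\epsilon$ and $|w-w^0|$ be small. There are trigonometric polynomials in the phase differences,*

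$$
W=\sum_{k=1}^J\epsilon^kW^{(k)},\qquad \mathcal H=\sum_{k=2}^J\epsilon^kH^{(k)},
$$

*with $\mathcal H$ real and containing only resonant harmonics, such that the substitution $A_n=\sqrt{m_n}\exp(q_n+i\psi_n+W_n(\psi))$ turns Eq. (2) into*

$$
\dot q_n=-2m_nq_n+f_n,\qquad \dot\psi_n=w_n+\mathcal H_n(\psi)+g_n.\tag{5}
$$

*Here $q$ and $\psi$ are real, and for $|q|\le1$*

$$
|f|\le C(|q|^2+\epsilon|q|+\epsilon^{J+1}),\qquad |g|\le C(\epsilon|q|+\epsilon^{J+1}).\tag{6}
$$

*For $|q|\le\epsilon^2$ also*

$$
\|\partial_q(f,g)\|\le C\epsilon,\qquad \|\partial_\psi(f,g)\|\le C\epsilon^3.\tag{7}
$$

*If adjacent base frequencies differ by $\pm D$ with $D$ fixed, and the $m_n$ lie in a fixed compact subset of $(0,\infty)$, then $C$ and the smallness conditions do not depend on the star.*

*Proof.* Put $\partial=\sum_lw_l\,\partial/\partial\psi_l$. We require that

$$
\partial W_n+i\mathcal H_n+\sum_l\mathcal H_l\frac{\partial W_n}{\partial\psi_l}
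=m_n(1-e^{2\operatorname{Re}W_n})+\epsilon\sum_jc_{nj}E_{nj}e^{W_j-W_n}\tag{8}
$$

hold through order $\epsilon^J$. At order $k$ this reads

$$
\partial W_n^{(k)}+2m_n\operatorname{Re}W_n^{(k)}+iH_n^{(k)}=\Phi_n^{(k)},
$$

where $\Phi^{(k)}$ is known from lower orders. Let $H_n^{(k)}$ be the resonant part of $\operatorname{Im}\Phi_n^{(k)}$, and set

$$
\operatorname{Re}W_n^{(k)}=(\partial+2m_n)^{-1}\operatorname{Re}\Phi_n^{(k)},\qquad
\operatorname{Im}W_n^{(k)}=\partial^{-1}\big(\operatorname{Im}\Phi_n^{(k)}-H_n^{(k)}\big).
$$

Only finitely many nonresonant harmonics occur, so their divisors are nonzero for $w$ near $w^0$. No $E_{nj}$ is resonant, hence $H^{(1)}=0$. Induction on $k$ gives the following property.

**(P)** Each term of $W_n^{(k)}$ or $H_n^{(k)}$ is a product of $k$ links and a coefficient. The coefficient depends only on $w$ and on the $m_j$ at the heads of these links. From each head one can reach $n$ along directed links of the same term.

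Let $\mathcal D=O(\epsilon^{J+1})$ be the right side of Eq. (8) minus its left side. Substitution in Eq. (2) gives $f+(iI+\partial_\psi W)g=\mathcal R$, where

$$
\mathcal R_n=\mathcal D_n+m_n\big[2q_n+e^{2\operatorname{Re}W_n}(1-e^{2q_n})\big]
+\epsilon\sum_jc_{nj}E_{nj}e^{W_j-W_n}(e^{q_j-q_n}-1).
$$

Therefore

$$
g=(I+\partial_\psi\operatorname{Im}W)^{-1}\operatorname{Im}\mathcal R,\qquad
f=\operatorname{Re}\mathcal R-(\partial_\psi\operatorname{Re}W)g.
$$

The square bracket in $\mathcal R_n$ is real and is $O(|q|^2+\epsilon|q|)$. These formulas and their derivatives give (6) and (7). The substitution is invertible because $\operatorname{Im}W$ has Lipschitz constant $O(\epsilon)$.

It remains to check uniformity. Under the last hypothesis the nonresonant divisors are at least $D-2J|w-w^0|\ge D/2$. The sums $\sum_j|c_{nj}|$ are bounded because $\sum_jb_{nj}=1$. By induction, the sum of the moduli of the Fourier coefficients of each $W_n^{(k)}$ and $H_n^{(k)}$ is bounded independently of the star. The degrees of these polynomials are bounded, so the same holds for the sums of the moduli of their first and second partial derivatives.

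By (P), $W_n$, $\mathcal H_n$ and $\mathcal R_n$ involve only nodes within a bounded distance of $n$. A matrix with absolute row sums at most $c$ that couples only nodes at distance at most $d$ has weighted norm at most $4^dc$. So all the estimates above, including the Neumann series for $(I+\partial_\psi\operatorname{Im}W)^{-1}$, are uniform in both norms. ∎

At first order Eq. (8) gives

$$
W_n^{(1)}=\sum_j\big(\chi_{nj}c_{nj}E_{nj}+\tilde\chi_{nj}\bar c_{nj}\bar E_{nj}\big),
$$

where $\chi_{nj}$ and $\tilde\chi_{nj}$ are the values at $m=m_n$, $\nu=w_j-w_n$ of

$$
\chi(m,\nu)=\frac{m+i\nu}{i\nu(2m+i\nu)},\qquad \tilde\chi(m,\nu)=\frac{m}{i\nu(2m-i\nu)}.\tag{9}
$$

Thus a node passes on an incoming tone with the factor $\chi$. It also reflects the tone about its own frequency with the factor $\tilde\chi\neq0$. Denoting the resonant part by $\operatorname{Res}$, we get

$$
\begin{aligned}
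H_n^{(2)}=\operatorname{Im}\operatorname{Res}\sum_{j,l}c_{nj}\Big[&\chi_{jl}c_{jl}e^{i(\psi_l-\psi_n)}+\tilde\chi_{jl}\bar c_{jl}e^{i(2\psi_j-\psi_l-\psi_n)}\\
&-\chi_{nl}c_{nl}e^{i(\psi_j+\psi_l-2\psi_n)}-\tilde\chi_{nl}\bar c_{nl}e^{i(\psi_j-\psi_l)}\Big].
\end{aligned}\tag{10}
$$

For a three-node chain with $m_n=1$ and unit real link weights, Eq. (10) gives the locking threshold $2\epsilon^2\operatorname{Re}\chi=2\epsilon^2/(4+\nu^2)$. This agrees with the isochronous case of Ref. [5].

## 4. Far-end clusters in stars of arbitrary size

Let $n'$ be the neighbor of $n$ toward the hub and let $n''=(n')'$. Give each inner node the label $s_n=0$ or $1$ according as $\ell_n$ is even or odd. Give each far end the label $s_n=2s_{n'}-s_{n''}$. This equals $2$ on rays of even length and $-1$ on rays of odd length. The nominal parameters are

$$
w_n^0=-Ds_n,\qquad m_n^0=\begin{cases}1&\text{at inner nodes},\\ \rho^2&\text{at far ends}.\end{cases}
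$$

Put

$$
K=\frac1{2\rho D\sqrt{4+D^2}},\qquad w_n^*=w_n^0-\epsilon^2H_n^*.
$$

The numbers $H_n^*$ are values of the explicit expression (10), specified after Eq. (11). They are bounded independently of the star, and they coincide at far ends with equal labels.

**Theorem 1.** *Let $0\le\gamma<\pi/2$ and $0<\beta<1$. For every sufficiently large $D$ and every $0<\rho\le D^{-4}$ there are $\delta,\epsilon_0,C>0$ such that the following holds for **every** star, every $0<\epsilon<\epsilon_0$ and all $m$ with $|m-m^0|\le\delta$.*

*(a) Suppose that*

$$
|w_n-w_n^*|\le\delta\epsilon^2\ \text{ at inner nodes},\qquad |w_n-w_n^*|\le\beta K\epsilon^2\ \text{ at far ends}.
$$

*Then Eq. (2) has a solution*

$$
A_n(t)=\sqrt{m_n}\,\exp\big[i(\Omega+s_n\Lambda)t+i\xi_n+Z_n(\Lambda t)\big],
$$

*where $Z_n$ is $2\pi$-periodic, $|Z_n|\le C\epsilon$ and $|\Omega|+|\Lambda+D|\le C\epsilon^2$. Its shifts in time and in the common phase fill an asymptotically stable two-torus. Apart from two zeros, its Lyapunov exponents are at most $-\epsilon^2/(64D^2)$. Moreover,*

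$$
Q_{nj}\ge1-C\epsilon^2\ \text{ if } s_n=s_j,\qquad Q_{nj}\le C\epsilon\ \text{ if } s_n\ne s_j.
$$

*(b) Suppose that $|w-w^0|\le\delta$ and that two far ends with equal labels have $|w_n-w_j|\ge2K\epsilon^2/\beta$. Then they are not synchronized on any solution whose initial amplitudes are all within $\delta$ of the values $\sqrt{m_l}$.*

For rays of equal length, all far ends form one cluster that contains no other node, and no two adjacent nodes of the star are synchronized. Part (a) admits a mismatch $2\beta K\epsilon^2$ between far ends, and part (b) excludes $2K\epsilon^2/\beta$. So the exponent 2 is exact, and the constant $2K$ is sharp up to the factor $\beta$, which can be taken arbitrarily close to one.

No symmetry is needed. The deviations of the parameters may be chosen independently at every node, and far ends at different distances from the hub lock whenever these distances have equal parity.

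In the proof $J=2$ and $H=H^{(2)}$. The constants $C_0,C_1,C_2$ are absolute. The constant $C$ may depend on $D$ and $\rho$, but not on the star. We choose first $D$ large, then $\delta$ small, and then $\epsilon_0$ small.

### 4.1. One-way coupling

The edges of the star act in both directions. We look for phase lags at which the linearized influence is directed away from the hub. In this subsection $m=m^0$ and $w=w^0$.

Put $\chi_D=|\chi(1,D)|$, so that $1/(2D)\le\chi_D\le1/D$, and

$$
\sigma=\arctan D-\arctan(D/2)=D^{-1}+O(D^{-3}).
$$

For inner nodes $n,j,l$, the first term of Eq. (10) equals $b_{nj}b_{jl}\chi_D\sin(\psi_l-\psi_n+\alpha_j)$, where

$$
\alpha_j=\frac\pi2-2\gamma-\sigma\ \ \text{if } s_j=0,\qquad \alpha_j=-\frac\pi2-2\gamma+\sigma\ \ \text{if } s_j=1.
$$

For large $D$,

$$
\cos\alpha_{\rm hub}=\sin(2\gamma+\sigma)\ge\frac1{2D},\qquad |\sin2\alpha_j|=|\sin(4\gamma\pm2\sigma)|\ge\frac1{2D}.
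$$

Indeed, each of these quantities either has a positive limit as $D\to\infty$ or equals $\sin\sigma$ or $\sin2\sigma$.

Let $\bar\psi$ be the mean of the phases over the layer $\ell=1$. Define

$$
x_n=\begin{cases}
0,&n\text{ the hub},\\
\bar\psi-\psi_n,&\ell_n=1,\\
\psi_{n''}-\psi_n-\alpha_{n'}+\frac\pi2\operatorname{sgn}\sin2\alpha_{n'},&n\text{ inner},\ \ell_n\ge2,\\
2\psi_{n'}-\psi_{n''}-\psi_n+\arg\tilde\chi_{n'n''},&n\text{ a far end}.
\end{cases}\tag{11}
$$

Write this as $x=B\psi+\mathrm{const}$. Call $x$ *admissible* if it vanishes at the hub and has zero mean over the first layer. Solving Eq. (11) outward, we see that each admissible $x$ comes from exactly one phase vector $\xi(x)$ with $\xi_{\rm hub}=\bar\xi=0$.

The kernel of $B$ is spanned by $\mathbf 1=(1,\dots,1)$ and $s$. The function $H$ is invariant under shifts along these two vectors, so it depends on $x$ only. We define $H_n^*$ as its value at $x=0$.

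**Lemma 2.** *Let $|x_j|\le D^{-2}$ at all inner nodes. Then*

$$
H_n=H_n^*+K\sin x_n\ \text{ at far ends},\qquad H_n=H_n^*+\kappa_nx_n+S_n\ \text{ at inner nodes}.
$$

*Here $\kappa_n\ge\kappa_0:=1/(16D^2)$, the $\kappa_n$ are equal on the first layer, and*

$$
|S_n|\le C_0D^{-5},\qquad \sum_l|\partial S_n/\partial\psi_l|\le C_0D^{-3}.
$$

*Proof.* We list the nonconstant resonant terms of Eq. (10). At a far end there is only the second term with $j=n'$ and $l=n''$. Its amplitude is $|\tilde\chi(1,D)|/(2\rho)=K$.

Let $n$ be inner. The first term contributes only when $j$ and $l$ are inner, and there are three cases.

- If $l=n''$, its slope in $x_n$ at zero is $\kappa_n=\frac14\chi_D|\sin2\alpha_{n'}|\ge\kappa_0$.
- If $n=l''$, it equals $\pm\frac12b_{nj}\chi_D\cos x_l$ and has zero slope. This is the purpose of the lags in Eq. (11).
- If $j$ is the hub, the sum over $l$ is $\frac{\chi_D}{2R}\sum_l\sin(x_n-x_l+\alpha_{\rm hub})$. Its linear part is $\kappa_nx_n$ with $\kappa_n=\frac12\chi_D\cos\alpha_{\rm hub}\ge\kappa_0$.

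At the hub $x_n=0$, and we set $\kappa_n=\kappa_0$. Since $\chi_D\le1/D$, the Taylor remainders are $O(D^{-5})$, with derivatives $O(D^{-3})$.

The second and third terms are resonant only if they contain a link from a far end. They and their derivatives are then $O(\rho/D)=O(D^{-5})$.

The fourth term contributes only for inner $j\ne l$. The pairs $(j,l)$ and $(l,j)$ add up to $-2b_{nj}b_{nl}\operatorname{Im}\tilde\chi_{nl}\cos(\psi_j-\psi_l)$, and

$$
|\operatorname{Im}\tilde\chi_{nl}|=\frac{2}{D(4+D^2)}\le2D^{-3}.
$$

So this term varies by $O(D^{-5})$ and has derivatives $O(D^{-3})$. All implied constants are absolute because $\sum_jb_{nj}=1$. ∎

For $|m-m^0|\le\delta$ and $|w-w^0|\le\delta$ we keep the same variables $x$. The coefficients in Eq. (10) are smooth in the parameters. Hence each $H_n$ changes by at most $C\delta$, and so does its gradient in the sum norm.

### 4.2. Existence

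Write $w_n=w_n^*+\epsilon^2h_n$. For small $\epsilon$ we have $|w-w^0|\le\delta$. We seek a solution of Eq. (5) in the form

$$
q=q(\tau),\qquad \psi=\Omega t\,\mathbf 1+s\tau+\xi(x)+\eta(\tau),\qquad \tau=\Lambda t.
$$

Here $q$ and $\eta$ are $2\pi$-periodic, $\eta$ has zero mean, $x$ is a constant admissible vector, and

$$
\Omega=\epsilon^2u_0,\qquad \Lambda=-D+\epsilon^2(u_1-u_0).
$$

The right sides of Eq. (5) depend on the phases only through their differences, so they become $2\pi$-periodic in $\tau$. With $u(s)=(1-s)u_0+su_1$ and $G_n=h_n+H_n-H_n^*+g_n/\epsilon^2$, Eq. (5) is equivalent to

$$
\Lambda\frac{dq_n}{d\tau}+2m_nq_n=f_n,\qquad
\Lambda\frac{d\eta_n}{d\tau}=\epsilon^2\big(G_n-\langle G_n\rangle\big),\qquad
\langle G_n\rangle=u(s_n).\tag{12}
$$

Consider the closed convex set of all such tuples $(q,\eta,x,u_0,u_1)$ with continuous $q$ and $\eta$ that satisfy

$$
|q|,|\eta|\le\epsilon^2,\qquad |u_0|,|u_1|\le1,\qquad
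|x_n|\le\begin{cases}D^{-2}&\text{at inner nodes},\\ \arcsin\frac{1+\beta}2&\text{at far ends}.\end{cases}
$$

For a tuple in this set compute $\Lambda$, $f$ and $G$, and define

$$
e_n=\langle G_n\rangle-\kappa_nx_n\ \text{ at inner nodes},\qquad
e_n=\langle G_n\rangle-h_n-K\sin x_n\ \text{ at far ends}.
$$

By (6) and Lemma 2,

$$
|f|\le C\epsilon^3,\qquad |G-\langle G\rangle|\le C\epsilon,\qquad |e|\le C_0D^{-5}+C(\delta+\epsilon)\le2C_0D^{-5}.
$$

We map the tuple to a new one, marked by hats. Let $\hat q$ and $\hat\eta$ be the periodic solutions of the first two equations in (12) with these right sides and with $\langle\hat\eta\rangle=0$. They and their derivatives are $O(\epsilon^3)$. Let $\hat u_0=e_{\rm hub}$, and let $\hat u_1$ be the mean of $e_n$ over the first layer. Finally, put

$$
\hat x_n=\frac{\hat u(s_n)-e_n}{\kappa_n}\ \text{ at inner nodes},\qquad
\hat x_n=\arcsin\frac{\hat u(s_n)-e_n-h_n}{K}\ \text{ at far ends}.
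$$

The vector $\hat x$ is admissible by the choice of $\hat u_0$ and $\hat u_1$. At inner nodes $|\hat x_n|\le2|e|/\kappa_0\le64C_0D^{-3}\le\frac12D^{-2}$. At far ends $K\ge D^2/3$, so the argument of the arcsine has modulus at most $\beta+4|e|/K\le(1+\beta)/2$.

Thus the map sends the set into itself. It is continuous, and its image is precompact by the Arzelà–Ascoli theorem. Schauder's theorem gives a fixed point, which solves Eq. (12).

In the original variables this solution has the form stated in (a). For equal labels $\phi_n-\phi_j$ is constant up to $O(\epsilon)$, so $Q_{nj}\ge1-C\epsilon^2$. For different labels Eq. (4) applies.

### 4.3. Stability

Linearize Eq. (5) about this solution. Denote the variation of $q$ by $\epsilon^2v$ and that of $\psi$ by $y$, and put $Y=(v,y)$ with $\|Y\|=\max(\|v\|,\|y\|)$. At far ends set $\kappa_n=K\cos x_n$, which exceeds $\kappa_0$ for large $D$. By (7) and Lemma 2,

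$$
\dot v_n=-2m_nv_n+r_n,\qquad \dot y_n=\epsilon^2\kappa_n(By)_n+\tilde r_n,\tag{13}
$$

$$
\|r\|\le C\epsilon\|Y\|,\qquad
\|\tilde r\|\le\epsilon^2\big[16C_0D^{-3}+C(\delta+\epsilon)\big]\|Y\|\le17C_0\epsilon^2D^{-3}\|Y\|.
$$

The factor 16 appears because $H_n$ involves nodes within distance two of $n$.

Shifts of the common phase and of $\tau$ give two periodic solutions of Eq. (13):

$$
V_1=(0,\mathbf 1),\qquad
V_2=\Big(\epsilon^{-2}\frac{dq}{d\tau},\ s+\frac{d\eta}{d\tau}\Big)=(0,s)+O(\epsilon).
$$

Both have norm at most 3. Consider the two functionals $y_{\rm hub}$ and $\bar y$. Their values are $(1,1)$ on $V_1$ and $(0,1)+O(\epsilon)$ on $V_2$. Hence every solution of Eq. (13) splits uniquely as

$$
a_1(t)V_1+a_2(t)V_2+Y^\perp,
$$

where both functionals vanish on $Y^\perp$. The part $Y^\perp$ obeys Eq. (13) with the extra term $-\dot a_1V_1-\dot a_2V_2$.

Both functionals annihilate the vector with components $\kappa_n(By)_n$. Applying them to the equation for $Y^\perp$ therefore gives

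$$
|\dot a_1|+|\dot a_2|\le C_1\epsilon^2D^{-3}\|Y^\perp\|.
$$

Suppose that $\|Y^\perp\|>0$ is attained at a phase component $y_n$. Then $n$ is not the hub. If $\ell_n=1$, then $(By)_n=-y_n$. Otherwise $|y_{n'}|\le|y_n|/4$ and $|y_{n''}|\le|y_n|/16$. In all cases

$$
\operatorname{sgn}(y_n)(By)_n\le-\Big(1-\frac24-\frac1{16}\Big)|y_n|=-\frac7{16}|y_n|.
$$

So for large $D$ the quantity $|y_n|$ decreases at a relative rate of at least

$$
\epsilon^2\big(7\kappa_0/16-C_2D^{-3}\big)\ge\epsilon^2\kappa_0/4.
$$

If the norm is attained at a component $v_n$, the rate is at least $2m_n-C\epsilon$, which is larger. Hence

$$
\|Y^\perp(t)\|\le e^{-\epsilon^2t/(64D^2)}\|Y^\perp(0)\|.
$$

This proves the bound on the Lyapunov exponents. After the common phase is factored out, the solution is a periodic orbit with a simple multiplier 1 and all other multipliers inside the unit circle. Such an orbit is orbitally asymptotically stable by the Andronov–Witt theorem [18]. Part (a) is proved.

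### 4.4. Sharpness

By (5) and (6), $|q|$ decreases exponentially while it lies between $\epsilon^2$ and a small constant independent of the star. Every solution considered in (b) therefore eventually satisfies $|q|\le\epsilon^2$.

The far-end formula of Lemma 2 holds for all phases, and the two far ends have the same $H^*$. So eventually

$$
|\dot\psi_n-\dot\psi_j|\ge|w_n-w_j|-\epsilon^2\big[2K+C(\delta+\epsilon)\big]\ge(\beta^{-1}-1)K\epsilon^2.
$$

Since $\phi=\psi+O(\epsilon)$, the phase difference grows linearly. This completes the proof of Theorem 1. ∎

## 5. Synchronization of far ends alone

In Theorem 1 the inner nodes form two interleaved clusters of their own. Ref. [11] also reports a regime in which the far ends are the only synchronized nodes. We now obtain this regime for rays of any length at a fixed order in $\epsilon$.

**Theorem 2.** *Fix $\gamma$ and a star with all $L_r\ge3$. There are $m_n>0$, constants $\delta,\epsilon_0>0$ and frequencies $w^*(\epsilon)=w^0+O(\epsilon^2)$ with the following property. If $0<\epsilon<\epsilon_0$ and $|w-w^*|\le\delta\epsilon^4$, then Eq. (2) has a nonempty open trapping region in which all far ends are synchronized. No other pair of nodes is synchronized there, and each other pair has $Q_{nj}=O(\epsilon)$.*

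Here the constants depend on the star, but the exponent 4 does not.

### 5.1. Resonances

Number the nodes from the far end of ray 1 to the hub as $0,1,\dots,L_1$. Then number the other rays one after another, each outward. Every node $n\ge1$ has exactly one neighbor $p(n)<n$. We call the edge between them edge $n$ and put $\theta_n=\psi_n-\psi_{p(n)}$.

Take rationally independent numbers $1,\Delta_2,\dots,\Delta_R$, and let $w_{\rm h}=2^{L_1-1}$. In the order of numbering, the base frequencies and their steps $d_n=w_n^0-w_{p(n)}^0$ are as follows.

| | base frequencies | steps |
|---|---|---|
| ray 1 and hub | $0,\,1,\,2,\,4,\dots,w_{\rm h}$ | $1,\,1,\,2,\dots,w_{\rm h}/2$ |
| ray $r\ge2$ | $\Delta_r,\,2\Delta_r,\dots,2^{L_r-2}\Delta_r,\,0$ | $\Delta_r-w_{\rm h},\ \Delta_r,\dots,2^{L_r-3}\Delta_r,\ -2^{L_r-2}\Delta_r$ |

Only the far ends share a base frequency. Call the nodes $0$ and $1$ and the first node of each ray $r\ge2$ *free*, and call the others *driven*. To a driven node $n$ with $p=p(n)$ assign a resonant phase $x_n$ and an order $o_n$.

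| driven node | $x_n$ | $o_n$ |
|---|---|---|
| $n=2$ | $\theta_2-\theta_1$ | 2 |
| second node of a ray $r\ge2$ | $\theta_n-\theta_p-2\theta_{L_1}$ | 4 |
| far end of a ray $r\ge2$ | $\theta_n+2\theta_p$ | 3 |
| any other | $\theta_n-2\theta_p$ | 3 |

The $x_n$ and the $\theta_n$ of the free nodes $n\ge1$ are related to all the $\theta_n$ by a unit triangular integer matrix. The free steps $1$ and $\Delta_r-w_{\rm h}$ are rationally independent. Hence each resonant combination $\sum k_n\theta_n$ is a unique integer combination of the $x_n$. We call $\sum|k_n|$ its *size* and the largest $n$ with $k_n\ne0$ its *last node*. The last node is the largest driven $n$ whose $x_n$ occurs. By (P), a term of order $k$ has size at most $k$.

**Lemma 3.** *A resonant combination that contains $x_n$ has size at least $o_n$. If its size equals $o_n$, its coefficient at its last node is $\pm1$.*

*Proof.* Let $n$ be the second node of a ray $r\ge2$. A combination contains $x_n$ exactly when it contains the first edge of that ray. Cancelling $\Delta_r$ then requires at least one more unit of size on this ray. Cancelling $w_{\rm h}$ requires at least two further units: either on ray 1, whose steps are at most $w_{\rm h}/2$, or on the first and one other edge of a third ray. So the size is at least 4. Equality holds only for $\pm x_n$ and $\pm(x_n-x_l)$, where $l$ is another such second node.

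The other resonant combinations split into resonant combinations on single rays. From the table of steps, none has size 1, and only $\pm x_2$ has size 2. Up to sign, those of size 3 are $\theta_3-\theta_2-\theta_1$ and combinations $\theta_l\pm2\theta_j$ with $l>j$ and $|d_l|=2|d_j|$. In all these cases the last coefficient is $\pm1$. ∎

### 5.2. The driving tones

Apply Lemma 1 with $J=4$, and evaluate coefficients at $w=w^0$.

**Lemma 4.** *Suppose that each $m_j$, $j\geq 1$, avoids a certain finite set determined by $m_{p(j)}$. Then for each driven $n$ the harmonic $e^{-ix_n}$ has a nonzero coefficient in $H_n^{(o_n)}$.*

*Proof.* In such a term each edge $l$ carries exactly $|k_l|$ links, and no proper nonempty subproduct is resonant. So the terms of Eq. (8) that multiply $\mathcal H$ by $W$ do not contribute. The coefficient is therefore $c_{np}/(2i)$ times the lowest-order coefficient of $e^{i(\theta_n-x_n)}$ in $e^{W_p}$. For $n=2$ the latter is $\tilde\chi_{10}\bar c_{10}\ne0$.

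For the other nodes we need second harmonics. Fix $j\ge1$ and write $l=p(j)$, $m=m_j$, $c=c_{jl}$, $E=e^{-i\theta_j}$, $\lambda=-id_j$ and $U=e^{W_j}-1$. Keeping only links on edge $j$ and omitting $\mathcal H$, Eq. (8) becomes

$$
\partial U+m(U+\bar U)=-m(U^2+2|U|^2+|U|^2U)+\epsilon cEe^{W_l}.
$$

The coefficients of $\epsilon E$ in $U$ and $\bar U$ are $ac$ and $bc$, where

$$
a=\frac{m+\lambda}{\lambda(2m+\lambda)},\qquad b=-\frac{m}{\lambda(2m+\lambda)}.
$$

The forcing contains $\epsilon^2FE^2$ with $F=c_{jl}\bar c_{lj}\tilde\chi_{lj}$, which is the signal of node $j$ reflected by node $l$. So the coefficients $T_+$ and $T_-$ of $\epsilon^2E^2$ in $U$ and $\bar U$ satisfy

$$
(m+2\lambda)T_++mT_-=F-mc^2(a^2+2ab),\qquad
mT_++(m+2\lambda)T_-=-mc^2(b^2+2ab).
$$

The solution is

$$
T_+=\frac{m+2\lambda}{4\lambda(m+\lambda)}\Big[F-\frac{mc^2}{(2m+\lambda)^2}\Big],\qquad
T_-=\frac{m}{4\lambda(m+\lambda)}\Big[\frac{(4m+5\lambda)\,mc^2}{\lambda(2m+\lambda)^2}-F\Big].
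$$

The quantities $F$ and $mc^2\ne0$ do not depend on $m$. Thus $T_\pm$ are rational functions of $m$ with a double pole at $m=-\lambda/2$, and they have finitely many zeros. We exclude these zeros.

If $x_n=\theta_n+2\theta_p$, the required coefficient is $T_+$ at node $p$. If $x_n=\theta_n-2\theta_p$, it is $\bar T_-$ at node $p$. For the second node of a ray $r\ge2$, the tone $T_+$ of the hub is reflected by node $p$. The coefficient is then $\tilde\chi(m_p,-\Delta_r)\,\bar c_{pL_1}\bar T_+$. None of these vanishes. ∎

### 5.3. The trapping region

Let $x=B\psi$ now denote the vector of the driven phases. By Lemma 3, $H^{(k)}$ does not depend on $x_l$ when $k<o_l$. For driven $j$ and $l$ put

$$
M_{jl}(x)=\frac{\partial(BH^{(o_l)})_j}{\partial x_l}.
$$

We claim that there are values $m_n$, a point $x^*$ and weights $z_l>0$ such that

$$
M_{jj}(x^*)z_j+\sum_{l\ne j}|M_{jl}(x^*)|z_l<0\quad\text{for all driven } j.\tag{14}
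$$

Every term that contributes to $M$ has size equal to its order. By Lemma 3, if its last node is $n$, it has exactly one link on edge $n$ and none on later edges. By (P) there are two possibilities.

- The term belongs to $H_j$ with $j<n$. The link is then $n\to p(n)$, and the term is proportional to $m_n^{1/2}$.
- The term belongs to $H_n$. The link is then $p(n)\to n$, and the term is proportional to $m_n^{-1/2}$. Any further dependence on $m_n$ would come through $\operatorname{Re}W_n$ and would require a second link on edge $n$.

In both cases the term does not depend on $m_l$ for $l>n$.

We proceed through the nodes in order, always respecting Lemma 4. At stage $n$ we establish (14) for the matrix formed by the rows and columns up to $n$ and the terms with last node at most $n$. At a free node any allowed $m_n$ will do.

Let $n$ be driven. As $m_n\to0$, the old rows change by $O(m_n^{1/2})$, including their entries in the new column. The new row has entries $m_n^{-1/2}\Gamma_l+O(1)$, with $\Gamma_l$ independent of $m_n$. Moreover,

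$$
\Gamma_n=\frac{\partial}{\partial x_n}\operatorname{Im}\big(Pe^{-ix_n}\big),
$$

where $P$ is a trigonometric polynomial in the earlier $x_l$. Its constant term is nonzero by Lemma 4. An arbitrarily small change of the earlier $x_l^*$ therefore makes $P\ne0$ and preserves the earlier strict inequalities.

Take $x_n^*=\arg P$, so that $\Gamma_n=-|P|$. Choose $z_n$ with $|P|z_n>\sum_{l<n}|\Gamma_l|z_l$, and then choose $m_n$ small. This completes the stage and proves (14).

With these $m_n$ fixed, define $w^*$ by $w^*+\mathcal H(x^*;w^*)=w^0$. The contraction principle gives $w^*=w^0+O(\epsilon^2)$. Let $|w-w^*|\le\delta\epsilon^4$ and consider the region

$$
|q|<\epsilon^4,\qquad |x_l-x_l^*|<\zeta z_l\epsilon^{4-o_l}\quad\text{for all driven } l.\tag{15}
$$

By (6), the flow points strictly inward on the faces $|q_n|=\epsilon^4$, and $g=O(\epsilon^5)$ on the closure of the region. Since $Bw^0=0$, the mean value theorem gives there

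$$
\dot x_j=\sum_l\big[M_{jl}(x^*)+O(\zeta+\epsilon)\big]\epsilon^{o_l}(x_l-x_l^*)+O(\delta\epsilon^4+\epsilon^5).
$$

By (14), the outward velocity on each remaining face is at most $\epsilon^4[-c_*\zeta+C(\zeta^2+\delta+\epsilon)]$ for some $c_*>0$. This is negative if we choose first $\zeta$ and then $\delta$ and $\epsilon_0$ small. So (15) is a trapping region.

The phase difference of two far ends is resonant, hence an integer combination of the $x_l$. In the original variables it stays in an interval of length $O(\zeta+\epsilon)$, which gives $Q_{nj}>0.99$ for small $\zeta$. Every other pair has distinct base frequencies, so Eq. (4) applies. Theorem 2 is proved. ∎

## 6. Van der Pol oscillators

**Corollary.** *Fix a star and parameters $m,w,\epsilon,\gamma$ as in Theorem 1(a) or Theorem 2. Define the parameters of Eq. (1) by Eq. (3). For all sufficiently large $\omega$, Eq. (1) has a nonempty open set of initial conditions with the same synchronized and non-synchronized pairs. Here the phases are $\arg(X_n-i\dot X_n/\omega)$.*

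*Proof.* Put $X_n-i\dot X_n/\omega=2A_ne^{i\omega t}$. Then Eq. (1) becomes exactly

$$
2\dot A=\mathcal F(A)+\tilde{\mathcal F}(A,\omega t).
$$

Here $\mathcal F$ is the right side of Eq. (2), and $\tilde{\mathcal F}$ is a trigonometric polynomial of zero mean in its second argument. Neither depends otherwise on $\omega$. On compact sets, the averaging substitution $A=\tilde A+O(1/\omega)$ gives $2\,d\tilde A/dt=\mathcal F(\tilde A)+O(1/\omega)$ [19].

The strict inequalities on the boundary of the region (15) survive this perturbation. The torus of Theorem 1 is compact and asymptotically stable, and hence totally stable [20]. This means that solutions starting close enough to it remain in any prescribed neighborhood of it under all sufficiently small time-dependent perturbations.

In both cases the locked phase differences remain in short intervals. The others drift, by the argument leading to Eq. (4). ∎

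## 7. Conclusion

We proved that long-range remote synchronization, observed in Ref. [11] for short rays, occurs in extended stars of every size. When the inner nodes relay two tones and the far ends lock to their combination, the locking range is of order $\epsilon^2$ and does not shrink with distance. The admissible coupling strength, the tolerance to disorder and the bound on the Lyapunov exponents are the same for all stars, including asymmetric ones. The regime in which only the far ends are synchronized was obtained with a tolerance of order $\epsilon^4$.

These are weak-coupling results for suitably chosen frequency profiles and amplitudes. They do not cover the particular parameter values simulated in Ref. [11], or the order in which clusters appear there as the coupling grows. The basin of attraction in Theorem 1 was not bounded uniformly in the size of the star. The parameters and constants in Theorem 2, and the threshold for $\omega$ in the Corollary, depend on the star. Whether the far ends can be the only synchronized nodes with fully size-independent tolerances remains open.
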